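# Multi-budgeted directed cuts in almost single-exponential time

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Multi-budgeted Cut, some arcs of a digraph carry colors $1,\dots,\ell$, and the task is to separate two terminal sets by deleting at most $k_i$ arcs of each color $i$. Kratsch, Li, Marx, Pilipczuk, and Wahlström gave an algorithm with parameter dependence $2^{\ell k^2}$, where $k=k_1+\dots+k_\ell$. We lower this to $2^{O(k(\log\log k)^2)}$ for every fixed $\ell$, and to $2^{O(k)}$ for $\ell=2$. Both algorithms are deterministic. They use the Pareto optimality of a solution to gain many units of flow in one branching step.

## 1 Introduction

A minimum cut can be found in polynomial time, but asking for a cut that is cheap under two cost functions at once is already NP-hard [7]. Kratsch, Li, Marx, Pilipczuk, and Wahlström [6] studied the following version from the parameterized point of view.

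> **Multi-budgeted Cut**
>
> **Input:** A digraph $G$, disjoint sets $X,Y\subseteq V(G)$, colors $E_1,\dots,E_\ell\subseteq E(G)$, and positive integer budgets $k_1,\dots,k_\ell$.
>
> **Question:** Does some set of colored arcs, with at most $k_i$ arcs in each $E_i$, meet all directed paths from $X$ to $Y$?

Write $k=\sum_i k_i$ and $|G|=|V(G)|+|E(G)|$. Theorem 1 of [6] solves the problem in time $O(2^{\ell k^2}k|G|)$, and the enumeration of multi-budgeted important separators in that paper gives time $2^{O(k^2\log k)}|G|$. The exponent is quadratic because the colors on all flow paths are guessed again each time the flow grows by one.

Kim, Kratsch, Pilipczuk, and Wahlström [3] later introduced *flow-augmentation*, which adds undeletable arcs until an unknown minimal cut becomes a minimum cut. It also handles unbounded weights, but costs $2^{O(k^4\log k)}$ in digraphs. In undirected graphs it costs $2^{O(k\log k)}$, with randomization [4]. To our knowledge, the bounds of [6] remain the best published ones for Multi-budgeted Cut, even for $\ell=2$. We prove two results.

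**A fixed number of budgets.** The first result brings the exponent well below $k\log k$.

**Theorem 1.** *For every fixed $\ell$, Multi-budgeted Cut can be solved deterministically in time $2^{O(k(\log\log k)^2)}|G|^{O(1)}$. The degree of the polynomial does not depend on $\ell$.*

We fix a Pareto-optimal solution and put weights on the colors. If the solution is close to a minimum cut for some weights, then many flow paths cross it only once, and we can reduce a budget by a constant fraction. Otherwise we pin some vertices to their sides of the solution, chosen so that the color counts of nearly minimum cuts can be varied in small steps. A fixed-point argument shows that this raises some weighted minimum cut substantially, because otherwise a cut would beat the solution in every color. The pinned vertices cannot be guessed directly. We construct short descriptions of lists containing them and show that such lists are enough.

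**Two budgets.** For two colors we remove the overhead entirely.

**Theorem 2.** *For $\ell=2$, Multi-budgeted Cut can be solved deterministically in time $2^{O(k)}|G|^{1+o(1)}$.*

This case motivated [6] through its connection with Weighted $st$-Cut, which asks for a cut with at most $k$ arcs and weight at most $w$. Suppose the weights are positive integers, so that we may assume $k\le w$. Following [6], replace an arc of weight $\omega\le w$ by one copy of color 1 and $\omega$ copies of color 2, and leave heavier arcs uncolored. Theorem 2 then gives time $2^{O(w)}|G|^{1+o(1)}$.

Several ideas are borrowed. Making wrongly colored arcs of a flow path undeletable is from [6]. Adding arcs compatible with the solution, and avoiding the few blocks of a chain of cuts that it affects, is from [3, 4]. Our chains rest on the description of minimum cuts by Picard and Queyranne [8]. The lattice argument in Lemma 7 is in the style of Topkis [9], and Lemma 10 is modeled on existence proofs for market equilibria [2].

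Theorem 1 is proved in Section 3 and Theorem 2 in Section 4. These two sections are independent.

## 2 Preliminaries

Let $n=|V(G)|$. Hidden constants may depend on $\ell$. We replace an arc with several colors by parallel copies with one color each, and we contract $X$ to $s$ and $Y$ to $t$.

A *cut* is a vertex set $Z$ with $s\in Z$ and $t\notin Z$ such that all arcs of $\delta^+(Z)$, the set of arcs leaving $Z$, are colored. Let $f_i(Z)=|\delta^+(Z)\cap E_i|$. Cuts are closed under union and intersection, and each $f_i$ is submodular.

A *capacity* $c$ gives each colored arc a nonnegative value depending on its color. Uncolored arcs have infinite capacity. We write $c(Z)$ for the capacity of $\delta^+(Z)$ and $\lambda(c)$ for its minimum over all cuts. The minimum over cuts that contain $A$ and avoid $B$ is $\lambda(c;A,B)$.

To *guess $b$ bits* is to branch in $2^b$ ways. We analyze the branch in which all guesses are right. Other branches are abandoned when they violate the bounds proved for this one, and every output is checked against the input.

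**The target.** In a yes-instance, fix a feasible cut $S$ whose vector $(f_i(S))_i$ is coordinatewise minimal. We guess this vector and use it as the budgets. Budgets will decrease during the algorithm, but *$k$ always keeps its initial value*. A color with budget zero is removed and its arcs become uncolored. Once no color remains, any cut is a solution.

Put $x_i(Z)=f_i(Z)/k_i$. By minimality,

$$\text{every cut } Z \text{ has } x_i(Z)\ge 1 \text{ for some } i. \tag{1}$$

The arcs of $\delta^+(S)$ are *target arcs*. A vertex set is *split* if it meets both $S$ and its complement. A new uncolored arc is *safe* if it does not leave $S$. We change the graph only by adding safe arcs and by the next lemma. Both operations preserve the minimality of $S$.

**Lemma 3.** *If every cut has $f_i\ge q$, we can modify the arcs so that the cuts stay the same, $f_i$ decreases by exactly $q$ on every cut, and the other $f_j$ do not change. We may then decrease $k_i$ by $q$.*

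*Proof.* By max-flow min-cut, there are $q$ paths from $s$ to $t$ that use only uncolored arcs and arcs of color $i$, and share no colored arc. For each use of an arc $(u,v)$, add an arc $(v,u)$ of color $i$. Then delete the colored arcs of the paths. Each path leaves a cut once more than it enters it, and it leaves only along arcs of color $i$. ∎

We say that a budget $k_i$ *shrinks* if it decreases by $\Omega(k_i)$.

**Lemma 4.** *Let $C\ge1$ be a constant. Suppose we are given at most $Ck$ paths from $s$ to $t$, with each arc of color $i$ on at most $Ck/k_i$ of them. Suppose that on at least $k/C$ of the paths all target arcs have color $i$. Then we can shrink $k_i$ by guessing $O(k_i\log(2k/k_i))$ bits.*

*Proof.* The paths use target arcs of color $i$ at most $Ck$ times in total. So at least $k/(2C)$ of the promised paths have at most $2C^2$ target arcs. Each of these shares a target arc with at most $2C^3k/k_i$ paths, itself included. A greedy choice gives $q=\lceil k_i/(4C^4)\rceil$ of them that share no target arc.

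Guess these $q$ paths. Add an uncolored copy of every arc on them that has another color or lies on two of them. These copies are safe. Every cut now has $f_i\ge q$, so Lemma 3 applies. ∎

Since the budgets decrease geometrically, all uses of Lemma 4 together cost $O(k)$ bits.

**A chain of cuts.** By slightly overloading a flow, we obtain a chain of cuts that contains most arcs of every nearly minimum cut. The *mass* of a set of flow paths is the flow they carry.

**Lemma 5.** *Let $c$ be an integral capacity, and let $\Lambda$ and $1/\xi$ be positive integers with $\Lambda\le\lambda(c)<(1+\xi)\Lambda$. We can compute an acyclic flow $F\le(1+\xi)c$ of value $(1+\xi)\Lambda$, decomposed into paths of mass $\xi$, and cuts $Z_1\subset\dots\subset Z_N$ with the following properties. Put $Z_0=\emptyset$ and $Z_{N+1}=V(G)$, and call the sets $V_j=Z_{j+1}\setminus Z_j$, $0\le j\le N$, blocks.*

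1. *No flow enters $Z_j$, and $F\ge c$ on $\delta^+(Z_j)$. In particular, $c(Z_j)\le(1+\xi)\Lambda$.*
2. *At most $2+k+2c(S)/\xi$ blocks are split.*
3. *If a cut $Z$ has $c(Z)\le(1+\xi^2)\Lambda$, then the arcs of $\delta^+(Z)$ that lie within blocks carry flow at most $(\xi+\xi^2)\Lambda$.*

*Proof.* Among flows $F\le(1+\xi)c$ of the stated value, minimize $\sum_e\max(0,F(e)-c(e))$. This is a minimum-cost flow problem. It has an acyclic optimum in multiples of $\xi$, found by $O(\Lambda/\xi)$ shortest-path computations and cycle cancellation.

Let the residual graph consist of the arcs with $F<c$ and the reverses of the arcs with $F>0$. Since $\lambda(c)<(1+\xi)\Lambda$, some arc is overloaded, meaning $F>c$. For an overloaded arc $(u,v)$ there is no residual path from $u$ to $v$, since rerouting along it would lower the cost. There is a residual path from $t$ through $v$ and $u$ to $s$. Hence $s$ does not reach $t$.

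Order the strong components so that residual arcs between them go backwards. Let $Z_1,\dots,Z_N$ be the unions of those initial segments that contain $s$ but not $t$. No residual arc leaves these sets, which gives property 1. Also, every overloaded arc joins different blocks.

The *inner* blocks $V_1,\dots,V_{N-1}$ are strong components. A split inner block thus contains a target arc or an arc carrying flow into $S$. The flow into $S$ is at most $2c(S)$, which gives property 2.

For property 3, let $y$ be the capacity of the arcs of $\delta^+(Z)$ that join different blocks. Then $(1+\xi)\Lambda\le c(Z)+\xi y$, so $y\ge(1-\xi)\Lambda$. The remaining arcs are not overloaded and have capacity at most $(\xi+\xi^2)\Lambda$. ∎

**Isolating a position.** Guessing a position on a path costs $\log n$ bits, which is too much. We guess a set of positions instead.

**Lemma 6.** *Let $a_0,\dots,a_N$ be an unknown binary sequence with $a_0=1$, $a_N=0$, and at most $r$ changes. By guessing $O(r\log\log(N+3))$ bits we obtain a set $I\subseteq\{0,\dots,N-1\}$ with an element $p$ such that $(a_p,a_{p+1})=(1,0)$, while $(a_j,a_{j+1})$ is $(1,1)$ for smaller $j\in I$ and $(0,0)$ for larger $j\in I$.*

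*Proof.* Pad with zeros so that $N$ is a power of two. Run binary search, keeping the right half if the midpoint is 1 and the left half otherwise. It ends at an interval $[p,p+1]$ with values $(1,0)$.

At most $r$ discarded halves contain a change. Guess their levels and the binary digits of $p$ at these levels. Let $I$ consist of the indices with these digits. Any $j\in I\setminus\{p\}$ lies in a discarded half without a change. Such a half is constantly 1 if it is to the left of $p$, and constantly 0 otherwise. ∎

We also use a standard hashing fact [1]. Any $d$ distinct integers in $[0,N]$ are distinct modulo some prime of size $(d\log N)^{O(1)}$, since their differences have at most $d^2\log_2 N$ prime factors in total. So with $O(\log d+\log\log N)$ bits we can guess a residue class that contains one unknown index and avoids $d$ others.

## 3 A fixed number of budgets

The algorithm of [6] takes polynomial time if $\log_2 n\ge\ell k^2$ or if $k$ is bounded. We therefore assume that $\log_2 n<\ell k^2$ and that $k$ is sufficiently large in terms of $\ell$. Put $L=\lceil\log_2k\rceil$, so that $\log\log n=O(L)$.

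### 3.1 Source and sink lists

Source lists and sink lists are sequences of vertices. A source list *covers* its longest prefix contained in $S$. A sink list *covers* its longest suffix disjoint from $S$. The algorithm does not know how much is covered, but it can still obtain the flow between the covered vertices.

**Lemma 7.** *Suppose that $d$ source lists cover a set $A$ and $d$ sink lists cover a set $B$. Let $c$ be an integral capacity. By guessing $O(d\log(2+c(S)/d))$ bits, we can add safe arcs in polynomial time so that the new value of $\lambda(c)$ is at least the old value of $\lambda(c;A,B)$.*

*Proof.* Add the source list $(s)$ and the sink list $(t)$. A *position* $z=(p,q)$ has one coordinate per list. It declares the first $p_i$ entries of source list $i$ to be sources, and all but the first $q_j$ entries of sink list $j$ to be sinks. Positions are ordered coordinatewise. Let $z^*$ be the position with sources $A\cup\{s\}$ and sinks $B\cup\{t\}$ given by the covered prefixes and suffixes.

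In this proof, give uncolored arcs capacity $M=c(S)+1$. Define

$$\mu(z)=\min_{U\subseteq V(G)}\Big(c(U)+M\cdot\#\{\text{source entries outside }U\}+M\cdot\#\{\text{sink entries in }U\}\Big).$$

Then $\mu(z^*)=\lambda(c;A,B)$. Each penalty term has the form $M[p_i\ge a][u\notin U]$ or $M[u\in U][q_j<a]$, and is submodular in $(U,z)$. Hence $\mu$ is submodular. It is nondecreasing in $p$ and nonincreasing in $q$. It vanishes if $p=0$ or if all $q_j$ are maximal.

Starting from $(0,q)$, raise the source coordinates to their values in $z$ one after another. Let $\alpha_i(z)$ be the increase of $\mu$ in step $i$. Similarly, starting from $p$ and maximal sink coordinates, lower the sink coordinates to their values in $z$ one after another. Let $\beta_j(z)$ be the increase in step $j$. These are nonnegative integers, and

$$\sum_i\alpha_i(z)=\mu(z)=\sum_j\beta_j(z). \tag{2}$$

By submodularity, $\alpha_i$ is nonincreasing in every coordinate other than $p_i$, and $\beta_j$ is nondecreasing in every coordinate other than $q_j$.

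Guess $\alpha^*=\alpha(z^*)$ and $\beta^*=\beta(z^*)$. Each has sum at most $c(S)$, which gives the stated number of bits. Let $\mathcal T$ be the set of positions with these two vectors. By (2), a position with $\alpha\ge\alpha^*$ and $\beta\le\beta^*$ belongs to $\mathcal T$. The same holds with both inequalities reversed.

The set $\mathcal T$ is a sublattice. Indeed, the meet of two members lies below both and agrees with one of them in any given coordinate. It therefore has $\alpha\ge\alpha^*$ and $\beta\le\beta^*$. The argument for the join is symmetric.

We can find the least member of $\mathcal T$ above a given position $z$, or learn that there is none. While some $\alpha_i(z)<\alpha_i^*$ or some $\beta_j(z)>\beta_j^*$, increase the corresponding coordinate by one. Monotonicity shows that each increase is forced. If no coordinate overflows, we end in $\mathcal T$.

For every vertex $u$, compute the least $z_u\in\mathcal T$ in which $u$ is not a sink, and add arcs from $u$ to all sources of $z_u$. If $z_u$ does not exist, add $(u,t)$. These arcs are safe, since $u\in S$ implies that $z_u$ exists and $z_u\le z^*$.

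Let $Z$ be a cut of the new graph. The join $z$ of all $z_u$ with $u\in Z$ belongs to $\mathcal T$. Its sources lie in $Z$ and its sinks lie outside $Z$. Thus $c(Z)\ge\mu(z)=\mu(z^*)$. ∎

A *descent* of a vertex sequence is a consecutive pair $(u,v)$ with $u\in S$ and $v\notin S$. When sequences overlap heavily, a few lists serve all of them.

**Lemma 8.** *Consider vertex sequences from $s$ to $t$ that are increasing in a common linear order and have $O(k)$ descents in total. Suppose that every inner vertex occurs in at least $\theta$ sequences, where $1\le\theta\le k$. By guessing $O(kL^3/\theta)$ bits we obtain $O(kL/\theta)$ increasing source and sink lists with the following property. Every sequence with at most $L^2$ descents has a descent $(u,v)$ with $u$ covered by a source list and $v$ covered by a sink list.*

*Proof.* For each sequence $Q$ with at most $L^2$ descents, apply Lemma 6 to membership in $S$. This defines a descent $(u_Q,v_Q)$ and a subsequence $W_Q$ containing it. All entries of $W_Q$ up to $u_Q$ are in $S$, and all later entries are outside $S$. Any one $W_Q$ can be guessed with $O(L^3)$ bits.

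We construct source lists covering all $u_Q$. Sink lists are symmetric. The list $(s)$ covers $s$, so consider the other $u_Q$.

A *run* is a maximal stretch of a sequence inside $S$. There are $O(k)$ runs in all. Scan the distinct vertices $u_Q$ in increasing order. Make such a vertex a *pivot* if at least $\theta/2$ runs through it contain no earlier pivot. There are $O(k/\theta)$ pivots. We guess a list $W_Q$ for each, which covers that pivot.

Every other $u_Q$ follows a pivot in at least $\theta/2$ runs. There are $O(k)$ such vertices. By greedy covering, there is a set of $O(kL/\theta)$ runs such that each of these vertices follows a pivot in one of them. It remains to cover such a run from its first pivot $u$ onwards, using $O(L)$ bits.

Guess the sequence $Q'$ containing the run, and guess which list $W$ belongs to $u$. Divide $Q'$ into cells, each starting at a vertex of $W$ and ending just before the next one or at $t$. Drop the part before the first cell. The cells before the cell of $u$ start in $S$, so only $O(k)$ of them are not contained in $S$. Guess a residue class of cell indices that includes the cell of $u$ and avoids these cells, and concatenate its cells.

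The later vertices of $W$ lie outside $S$, so the run ends within the cell of $u$. Hence the new list covers the run from $u$ onwards. ∎

### 3.2 Raising a weighted minimum cut

Here $\ell$ denotes the current number of colors. Fix a sufficiently small $\xi=\xi(\ell)$ with $1/\xi$ an integer, and put $K=\xi^{-2}$. Let

$$\Delta=\Big\{w\in\mathbb R^\ell : w_i\ge K \text{ for all } i,\ \sum_i w_i=20\ell K\Big\},$$

and let $\mathcal V$ be its set of integer points. Thus $|\mathcal V|=O(1)$. For $w\in\Delta$, let $c_w$ give color $i$ the capacity $w_i\lceil k/k_i\rceil$. With $g_i=k_i\lceil k/k_i\rceil\in[k,2k]$, we have $c_w(Z)=\sum_iw_ig_ix_i(Z)$. By (1),

$$Kk\le\lambda(c_w)\le c_w(S)\le40\ell Kk. \tag{3}$$

For each $v\in\mathcal V$, apply Lemma 5 to $c_v$ with $\Lambda_v=\lambda(c_v)$. This gives a flow $F_v$, sets $Z^v_0,\dots,Z^v_{N_v+1}$, and blocks. The flow has $O(k)$ paths, which use target arcs $O(k)$ times in total.

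Call a path *tame* if it has at most $R=80\ell/\xi$ target arcs. By (3), the other paths have mass at most $\xi\Lambda_v$. Call a block *big* if at least $k$ paths of $F_v$ visit it. The *gates* of a path are $s$ and its last vertex in each big block that it visits. In particular, $t$ is a gate.

**Lemma 9.** *After guessing $O(L^3)$ bits, the following holds. Every tame path $P$ of every $F_v$ has consecutive gates $a_P\in S$ and $b_P\notin S$ such that $O(\log L)$ further bits yield a source list covering $a_P$ and a sink list covering $b_P$.*

*Proof.* Fix $v$. At most $D=O(k)$ blocks are split. Partition the big inner blocks into $D+1$ classes so that any $k^4$ consecutive big inner blocks on a path meet every class. For a random partition, the expected number of violations is $O(k^2n)e^{-\Omega(k^3)}<1$. So the method of conditional expectations finds such a partition. Guess a class with no split block, and call its blocks *posts*.

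Represent each post by one of its vertices. Each path gives a sequence consisting of $s$, the representatives of its posts, and $t$. This sequence has no more descents than the path has target arcs. Lemma 8 with $\theta=k$ gives $O(L)$ lists at the cost of $O(L^3)$ bits.

Divide each path at its gates in posts into subpaths, called *cells*. A cell has $O(k^4)$ gates. Number the cells along each path. Guess a prime $\pi=k^{O(1)}$ that separates the $O(k)$ numbers of cells containing target arcs. This ends the shared guesses.

Let $P$ be tame. By Lemma 8, it has a cell whose start and end, viewed through their representatives, are covered by a source list $W$ and a sink list $W'$. Call it the *true cell*. Guess $W$ and $W'$, and keep the cells of $P$ that start in $W$ and end in $W'$.

The lists are increasing. So kept cells before the true cell start in $S$, and kept cells after it end outside $S$. At most $R$ cells contain target arcs. Hash their numbers modulo $\pi$ with a second prime of size $L^{O(1)}$, and guess the residue of the true cell. Keep only cells with that residue. Now all earlier kept cells lie inside $S$, and all later ones lie outside $S$.

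Pad the gate sequences of the kept cells to a common length $O(k^4)$ by repeating their last entries. Apply Lemma 6 to the true cell, and let $(a_P,b_P)$ be the descent it isolates. Select the gates at positions $j$ and $j+1$, for $j\in I$, in every kept cell, and concatenate them. The result serves as both required lists. The guesses for $P$ take $O(\log L+R\log\log k)=O(\log L)$ bits. ∎

Let $A$ and $B$ be the sets of all $a_P$ and all $b_P$, over all flows $F_v$. The next lemma is the main use of (1). It relies on the Knaster–Kuratowski–Mazurkiewicz theorem [5]: if $C_1,\dots,C_\ell$ are closed subsets of a simplex with vertices $1,\dots,\ell$, and the face spanned by each set $J$ lies in $\bigcup_{i\in J}C_i$, then all $C_i$ have a common point.

**Lemma 10.** *If $\lambda(c_v)\le\frac23c_v(S)$ for all $v\in\mathcal V$, then $\lambda(c_v;A,B)>\lambda(c_v)+k$ for some $v\in\mathcal V$.*

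*Proof.* In this proof, the constants in $O(\xi)$ depend on $\ell$ but not on $\xi$. Suppose the conclusion fails. Then for each $v$ there is a cut $X_v$ containing $A$ and avoiding $B$ with

$$c_v(X_v)\le\Lambda_v+k\le(1+\xi^2)\Lambda_v.$$

We interpolate between these cuts. For $w\in\Delta$, put

$$\tau_v(w)=\max\{0,\min\{1,\,2-\|w-v\|_\infty\}\}.$$

At most $4^\ell$ of these numbers are positive, and at least one equals 1. Independently for each $v$, round $(N_v+1)\tau_v(w)$ up or down to a random integer $j_v$ with that expectation. Define

$$U=\bigcup_{v\in\mathcal V}\big(X_v\cap Z^v_{j_v}\big),\qquad \Phi_i(w)=\mathbb E\,x_i(U).$$

The map $\Phi$ is continuous. Every outcome $U$ contains some $X_v$ and lies within $\bigcup_vX_v$, so it contains $A$ and avoids $B$.

If $\tau_v(w)>0$, then $c_v$ and $c_w$ agree up to a factor $1+O(\xi)$. Thus $U$ is formed by unions and intersections from at most $2\cdot4^\ell$ cuts, each of $c_w$-capacity at most $(1+O(\xi))\lambda(c_w)$. By submodularity, the excess over $\lambda(c_w)$ is subadditive under both operations. So $U$ is a cut, and

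$$c_w(U)\le(1+O(\xi))\lambda(c_w). \tag{4}$$

The same bound holds for $c_v$ whenever $\tau_v(w)>0$.

We claim that every outcome satisfies $x_i(U)=\Phi_i(w)\pm O(\xi)$. It suffices to compare outcomes $U\subseteq U'$ that differ in a single index $j_v$, equal to $j$ and $j+1$ respectively. Let $H=Z^v_{j+1}\setminus Z^v_j$, so that $U'=U\cup(X_v\cap H)$.

By (4), the flow $F_v$ entering $U$ or $U'$ is $O(\xi)\Lambda_v$. Ignore the paths of $F_v$ that leave either cut more than once, that are not tame, or that use an arc of $\delta^+(X_v)$ within a block. By Lemma 5(3), the ignored mass is $O(\xi)\Lambda_v$.

Suppose a remaining path $P$ leaves $U$ and $U'$ by different arcs, and let $(u,u')$ be its exit from $U'$. Then $u\in U'\setminus U\subseteq X_v\cap H$. We have $u'\notin H$, since otherwise $(u,u')$ would leave $X_v$ within a block. So $u$ is the last vertex of $P$ in $H$. As $a_P\in U$ and $b_P\notin U'$, the vertex $u$ lies strictly between these consecutive gates. Hence $H$ is not big, and there are fewer than $k$ such paths. Their mass is at most $\xi\Lambda_v$.

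For each color $i$, the mass of the paths that first leave $U$ in color $i$ is at most $(1+\xi)v_ig_ix_i(U)$. By (4), the gaps in these inequalities sum to $O(\xi)\Lambda_v$. The same is true for $U'$. Since the exits agree on all but $O(\xi)\Lambda_v$ of the mass, (3) gives $|x_i(U)-x_i(U')|=O(\xi)$. This proves the claim.

By (4) and the hypothesis, $\sum_iw_ig_i\Phi_i(w)\le0.7\,c_w(S)$ for small $\xi$. Consider the face of $\Delta$ on which $w_i=K$ for all $i\notin J$. The colors outside $J$ contribute at most $2\ell Kk\le0.1\,c_w(S)$ to $c_w(S)$. So some $i\in J$ has $\Phi_i(w)\le7/9$.

The Knaster–Kuratowski–Mazurkiewicz theorem now gives a point $w$ with $\Phi_i(w)\le7/9$ for all $i$. Any outcome at this point has $x_i(U)\le7/9+O(\xi)<1$ for all $i$, contradicting (1). ∎

### 3.3 The algorithm

Flow gained through Lemma 10 can be lost when a budget shrinks. A small budget can shrink about $\log k$ times, so we measure progress with lower capacities on such colors.

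Put $m=\lfloor k/L\rfloor$. Call color $i$ *small* if $k_i\le k/L^5$, and *large* otherwise. Let $\underline c_v$ equal $c_v$ on large colors and $L^4$ on small colors. Then $\underline c_v\le c_v$.

**Lemma 11.** *Suppose that $\lambda(c_v)\le\frac23c_v(S)$ for all $v\in\mathcal V$. By guessing $O(m\log L)$ bits, we can either shrink a budget, or add safe arcs that increase some $\lambda(\underline c_v)$ by at least $m/2$.*

*Proof.* Make the shared guesses of Lemma 9, and guess $v$ as in Lemma 10. Put $\lambda_0=\lambda(\underline c_v)$. Let $c'$ equal $c_v$ on large colors and $L^4+\lceil c_v/L\rceil$ on small colors. Then $c'(S)=O(k)$, and a small color $i$ has capacity $O(m/k_i)$. Since $c'\ge(1-1/L)\underline c_v+c_v/L$,

$$\lambda(c';A,B)\ge(1-1/L)\lambda_0+(\lambda_0+k)/L\ge\lambda_0+m.$$

Start from an integral $st$-flow of value $\lambda_0$, and augment it by $m$ single units from $A\cup\{s\}$ to $B\cup\{t\}$. This uses at most $m$ vertices of $A$ and $m$ vertices of $B$, so these vertices suffice for the inequality above. Guess their paths among the $O(k)$ candidates, obtain their lists from Lemma 9, and apply Lemma 7. This costs $O(m\log L)$ bits, and afterwards $\lambda(c')\ge\lambda_0+m$.

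Next we remove the extra capacity from the small colors. Compute an acyclic flow for $c'$ consisting of $\lambda_0+m$ unit paths. Let $T$ consist of $s$, $t$, and the vertices on at least $L^4$ of these paths. Apply Lemma 8 with $\theta=L^4$ to the sequences of $T$-vertices on the paths. For $O(m)$ bits we get $O(k/L^3)$ lists, covering sets $A'$ and $B'$. Applying Lemma 7 to these lists also costs $O(m)$ bits.

Only $O(k/L^2)\le m/4$ paths have more than $L^2$ target arcs. Each other path has a subpath from $A'$ to $B'$ with no inner vertex in $T$. We distinguish two cases.

Suppose at most $m/4$ of these subpaths consist of one arc of a small color. Drop them. Every arc of a small color on a remaining subpath has an end outside $T$, so it lies on fewer than $L^4$ paths. Hence $\lambda(\underline c_v;A',B')\ge\lambda_0+m/2$, and we apply Lemma 7 to $\underline c_v$.

Otherwise, some small color $i$ accounts for at least $m/(4\ell)$ single-arc subpaths. Each of its arcs carries $O(m/k_i)$ paths, so $\Omega(k_i)$ distinct arcs of color $i$ go from $A'$ to $B'$. Apply Lemma 7 with capacity 1 on color $i$ and 0 on the other colors. Every cut then has $f_i=\Omega(k_i)$, and Lemma 3 shrinks $k_i$. ∎

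*Proof of Theorem 1.* We repeat the following round until no color remains.

If $\lambda(c_v)>\frac23c_v(S)$ for some $v\in\mathcal V$, take an integral maximum flow for $c_v$. At least $2\lambda(c_v)-c_v(S)\ge k$ of its paths have exactly one target arc. Guess the most frequent color of that arc and apply Lemma 4. If there is no such $v$, apply Lemma 11.

Budgets shrink $O(L)$ times. To count the other rounds, consider

$$\Psi=\sum_{v\in\mathcal V}\lambda(\underline c_v),$$

which always lies between 0 and $O(k)$. Safe arcs do not decrease it. A large color shrinks $O(\log L)$ times before it becomes small, and at most $\ell$ colors are removed. Each such event decreases $\Psi$ by $O(k)$. Any other shrinking concerns a small color and leaves the capacities $\underline c_v$ unchanged. Lowering its budget by $q$ decreases $\Psi$ by $O(qL^4)$, and these losses total $O(k)$.

Every round that shrinks no budget increases $\Psi$ by at least $m/2$. So there are $O((k/m)\log L)$ rounds in all. Lemma 4 costs $O(k)$ bits in total, and each use of Lemma 11 costs $O(m\log L)$ bits. Altogether we guess $O(k\log^2L)=O(k(\log\log k)^2)$ bits, and each branch takes polynomial time. ∎

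## 4 Two budgets

Let $\ell=2$ and $\xi=1/20$. Call a cut *cheap* if $x_1+x_2\le1+\xi^2$. By (1), a cut with $x_1+x_2<2$ has $x_i\ge1$ for exactly one $i$, which we call its *type*. A cheap cut has almost all its weight in the color of its type. We use this to eliminate one type in a single step.

**Lemma 12.** *By guessing $2\min(k_1,k_2)+O(\log k+\log\log n)$ bits, we can add safe arcs so that all cheap cuts have the same type.*

*Proof.* Assume that $k_1\le k_2$ and that a cheap cut exists. Apply Lemma 5 with capacity $k_2$ on color 1, capacity $k_1$ on color 2, and $\Lambda=k_1k_2$. Divide all capacities and masses by $\Lambda$. Now $c=x_1+x_2$ on cuts, and the flow has value $1+\xi$. Every cut $Z_j$ has a type. Its arcs of the other color carry flow at most $\xi$ and have capacity at most $\xi$.

Call an inner block $V_j$ a *hub* if $Z_j$ and $Z_{j+1}$ have different types. At least $\kappa=\lceil(1-\xi)k_1\rceil$ arcs of color 1 leave the type-1 cut of this pair but not the other cut. Each has an end in the hub. Fix $\kappa$ of these arcs and list their ends in the hub, with repetitions, as its *ports*.

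No flow path uses two of these arcs, and each arc carries at least $1/k_1$. So the paths visiting a hub have mass at least $1-\xi$. Those visiting any given half of its ports have mass at least $(1-\xi)/2$.

Number the hubs $H_1,\dots,H_h$ in order. Add $H_0=\{s\}$ and $H_{h+1}=\{t\}$, each with $\kappa$ copies of its vertex as ports. The cuts $Z_j$ between $H_p$ and $H_{p+1}$ form *segment* $p$. They have a common type, and the types of the segments alternate.

**Claim 13.** *If a cheap cut $Z$ contains at least half of the ports of $H_p$ and avoids at least half of the ports of $H_{p+1}$, then it has the type of segment $p$.*

*Proof of the claim.* Suppose that $Z$ has type $i$ and the segment has the other type. Call a flow path *regular* if it leaves $Z$ exactly once, by an arc of color $i$ joining different blocks.

The flow entering $Z$ is at most $(1+\xi)\xi^2$, and so is the flow leaving it in the other color. Together with Lemma 5(3), this bounds the mass of irregular paths by $2\xi$.

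Let $Z_j$ be in the segment. Let $\alpha_j$ be the mass of regular paths whose exit from $Z$ has both ends in $Z_j$. Let $\beta_j$ be the mass of those whose exit has both ends outside $Z_j$. The other regular paths leave $Z_j$ in color $i$ and have mass at most $\xi$. Thus $\alpha_j+\beta_j\ge1-2\xi$.

By submodularity and (1), both $Z\cap Z_j$ and $Z\cup Z_j$ have capacity at most $1+2\xi$. Their $x_i$-values sum to at most $1+\xi^2+\xi<2$. So one of them has $x_i<1$, and then $x_i\le2\xi$ by (1). The exits counted by $\alpha_j$ leave the intersection, and those counted by $\beta_j$ leave the union. Hence

$$\min(\alpha_j,\beta_j)\le3\xi. \tag{5}$$

Let $Z_a$ be the first cut of the segment, so that $H_p\subseteq V_{a-1}$. An exit counted by $\alpha_a$ joins different blocks within $Z_a$, so its tail is in $Z_{a-1}$. Its path therefore avoids $Z\cap H_p$. The paths through the ports in $Z$ now give

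$$\beta_a\ge(1-\xi)/2-3\xi>3\xi.$$

Symmetrically, $\alpha_b>3\xi$ for the last cut $Z_b$ of the segment.

By (5), there is an index $j$ with $a\le j<b$, $\alpha_j\le3\xi$, and $\beta_{j+1}\le3\xi$. Then $\beta_j+\alpha_{j+1}\ge2-10\xi>1+\xi$, so some path is counted by both. Its exit lies within $V_j$, contradicting regularity. This proves the claim.

We next locate a suitable pair of hubs for $S$. Label an unsplit hub 1 if it lies in $S$, and 0 otherwise. Consider two consecutive unsplit hubs labeled 1 and 0, in this order. Paths of mass at least $1-3\xi$ visit both and use a target arc between them. The target arcs carry at most $2(1+\xi)<3(1-3\xi)$ in total. So there are at most two such pairs.

Between the hubs of each such pair, choose adjacent hubs $H_p,H_{p+1}$ such that $S$ contains at least half of the ports of $H_p$ and avoids at least half of the ports of $H_{p+1}$. Label the split hubs in between so that the change from 1 to 0 occurs there. Give every other split hub the label of the preceding unsplit hub. The resulting sequence has at most three changes.

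Lemma 6 gives a set $I$ and an index $p\in I$ at a change from 1 to 0. By Lemma 5(2), only $O(k^2)$ hubs are split. Intersect $I$ with a guessed residue class and a guessed parity class. In this way we retain $p$, all segments indexed by $I$ have the same type, and $H_j$ and $H_{j+1}$ are unsplit for all $j\in I\setminus\{p\}$.

Guess sets $J,J'\subseteq\{1,\dots,\kappa\}$ of size at least $\kappa/2$ that index ports of $H_p$ inside $S$ and ports of $H_{p+1}$ outside $S$. For $j\in I$, let $A_j$ be the ports of $H_j$ indexed by $J$, and let $B_j$ be the ports of $H_{j+1}$ indexed by $J'$. Add all arcs

- from $s$ to $A_{\min I}$;
- from $B_j$ to $A_{j'}$, for consecutive elements $j<j'$ of $I$;
- from $B_{\max I}$ to $t$.

They are safe, because $A_j\subseteq S$ for $j\le p$ and $B_j\cap S=\emptyset$ for $j\ge p$.

For a cut $Z$ of the new graph, take the largest $j\in I$ with $A_j\subseteq Z$. The new arcs ensure that it exists and that $B_j\cap Z=\emptyset$. If $Z$ is cheap, Claim 13 shows that it has the common type of the segments in $I$. ∎

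*Proof of Theorem 2.* While both colors remain, apply Lemma 12. Let $i$ be the common type of the cheap cuts, chosen arbitrarily if there are none, and let $i'$ be the other color. Every cut now has $2x_i+x_{i'}>1+\xi^2$.

Give color $i$ capacity $\lceil1600k/k_i\rceil$ and color $i'$ capacity $\lceil800k/k_{i'}\rceil$. Since $\xi^2=1/400$, there is a flow of $802k$ unit paths. The target arcs of color $i'$ carry at most $801k$ of them. Hence Lemma 4 shrinks $k_i$. When only one color remains, a minimum cut computation finishes the task.

There are $O(\log k)$ rounds. A round that shrinks $k_i$ costs

$$O\big(k_i\log(2k/k_i)+\log k+\log\log n\big)$$

bits. The total is $O(k+\log k\log\log n)=O(k+(\log\log n)^2)$, so there are $2^{O(k)}n^{o(1)}$ branches. Each round adds $k^{O(1)}n$ arcs and takes time $k^{O(1)}|G|\log^{O(1)}|G|$. This gives the stated bound. ∎

## 5 Conclusion

The natural goal is time $2^{O(k)}|G|^{O(1)}$ for every fixed $\ell$. We have proved this only for $\ell=2$. For $\ell\ge3$, our exponent has two extra factors of $\log\log k$. One is the price of a unit of flow in Lemma 11. The other is the number of times a budget shrinks before its color becomes small.

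The constant in the exponent of Theorem 1 also grows quickly with $\ell$, so we make no claim when $\ell$ is part of the input. Is time $\ell^{O(k)}|G|^{O(1)}$ possible?

Finally, both algorithms need the Pareto optimality of the target, which an important separator need not have. They therefore do not improve the bounds of [6] for multi-budgeted important separators, Skew Multicut, or Directed Feedback Arc Set.
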